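\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mfn}{\mathfrak{n}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eq}{*\mathsf{eq}}
\newcommand{\hR}{\widehat{R}}

\begin{document}

\title{Tight closure in equal characteristic 0 is not contained in dagger closure}
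\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochster and Huneke showed that tight closure in a complete local domain of characteristic $p$ coincides with dagger closure, which is defined in every characteristic by multipliers of arbitrarily small order in the absolute integral closure. We prove that in equal characteristic 0 a tight closure relation need not admit such multipliers. We construct a three-dimensional Gorenstein isolated singularity over $\QQ$, an ideal $I$ and an element $u$ such that $u^p\in I^{[p]}$ modulo every large prime $p$, while $u$ is not in the dagger closure of $I$ for any valuation. The same failure occurs in a finite extension of every complete local domain of equal characteristic 0 and dimension at least three. It also survives in a big Cohen--Macaulay algebra over the graded absolute integral closure.
\end{abstract}
\maketitle

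\section{Introduction}
Test elements are the uniform multipliers in the tight closure theory of Hochster and Huneke \cite{HH90}: a test element $c$ satisfies $cI^*\subseteq I$ for every ideal $I$. In equal characteristic 0, tight closure is defined by reduction modulo $p$ \cite{HH99}. Jiang \cite{Jia21} showed that the Jacobian ideal supplies test elements in that setting for reduced equidimensional complete local rings and for a large class of semianalytic algebras.

In characteristic $p$, much smaller multipliers become available in integral extensions. If $c$ is a test element of a domain $R$ and $u\in I^*$, then $c^{1/q}u\in IR^{1/q}$ for every power $q$ of $p$, and the order of $c^{1/q}$ tends to zero. This led Hochster and Huneke to the following definition, in which neither Frobenius nor reduction modulo $p$ appears.

\begin{defn}[cf.\ \cite{HH91}]\label{defn-dagger}
Let $(T,\mfn)$ be a complete local domain, and let $T^+$ be its integral closure in an algebraic closure of its fraction field. A real valuation $v$ of the fraction field of $T^+$ is \emph{centered} if it is nonnegative on $T^+$ and positive on $\mfn$. For such a $v$, an element $u\in T$ is in the \emph{dagger closure} $I^{\dagger}$ of an ideal $I\subseteq T$ if for every $\varepsilon>0$ there is $c\in T^+$ with
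\[
v(c)<\varepsilon\qquad\text{and}\qquad cu\in IT^+ .
\]
\end{defn}

They proved that $I^\dagger=I^*$ in characteristic $p$ \cite[Theorem 3.1]{HH91}. Dagger closure has since been a natural candidate for an intrinsic tight closure theory in characteristic 0. The basic test for this candidate is whether it accounts for the relations found by reduction modulo $p$.

\begin{ques}\label{ques-main}
In a complete local domain of equal characteristic 0, is tight closure contained in dagger closure?
\end{ques}

The evidence known to us points to a positive answer. Roberts, Singh and Srinivas \cite{RSS07} found multipliers of small order for the relation $z^2\in(x,y)^*$ on the Fermat cubic, and for classes in the second local cohomology of graded domains. Brenner and St\"abler proved that dagger closure is trivial in regular rings containing a field \cite{BS12}, and that its graded version equals solid closure in graded dimension two \cite{BS13}. Solid closure contains tight closure \cite{Hoc94}, so the answer is positive in that case. (Together with the example of Brenner and Katzman \cite{BK06}, the same theorem shows that the containment can be strict. In that example membership in tight closure oscillates with $p$.) In mixed characteristic, multipliers of small order are the basis of Heitmann's proof of the direct summand conjecture in dimension three \cite{Hei02}.

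We show that the answer to Question \ref{ques-main} is negative in every dimension at least three. Our main results are the following three theorems. We write $I^{\eq}$ for small equational tight closure, the smallest of the characteristic 0 tight closures in \cite{HH99}, and $v(\mm)$ for the least value of $v$ on an ideal $\mm$.

\begin{thm}[Theorems \ref{thm-p} and \ref{thm-zero}]\label{intro-example}
There is a three-dimensional $\NN$-graded Gorenstein normal domain $(R,\mm)$, finitely generated over $\QQ$ and with an isolated singularity, together with a homogeneous $\mm$-primary ideal $I$ and a homogeneous element $u$, such that:
\begin{enumerate}
\item $u^p\in I^{[p]}$ in the reduction of $R$ modulo $p$, for all but finitely many primes $p$. In particular, $u\in I^{\eq}$.
\item If $v$ is any centered valuation on $\hR^+$ and $c\in\hR^+$ satisfies $cu\in I\hR^+$, then $v(c)\geqslant v(\mm)/1600$. In particular, $u\notin(I\hR)^\dagger$.
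\end{enumerate}
\end{thm}

\begin{rmk}
The relation in (1) uses only the first Frobenius power and no multiplier. So the conclusion does not depend on whether one defines tight closure using almost all primes, infinitely many primes, or an ultrafilter. By \cite{BS13}, three is the least dimension of a graded example. We do not treat nongraded rings of dimension two.
\end{rmk}

\begin{thm}[Theorem \ref{thm-all}]\label{intro-all}
Every complete local domain of equal characteristic $0$ and dimension at least three has a module-finite extension domain containing an ideal $\mathfrak a$ such that $\mathfrak a^{\eq}\not\subseteq\mathfrak a^\dagger$ for every centered valuation.
\end{thm}

One might suspect that the cause is a failure of colon capturing in integral extensions. The next theorem shows that the relation is still missing after all the relations on parameters have been trivialized.

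\begin{thm}[Theorem \ref{thm-bcm}]\label{intro-bcm}
Let $R$, $I$ and $u$ be as in Theorem \ref{intro-example}, and let $K$ be an algebraically closed field of characteristic $0$. Every $\QQ$-graded domain that is an integral graded extension of $K\otimes_{\QQ}R$ embeds in a graded big Cohen--Macaulay algebra $B$ in which no nonzero homogeneous element of degree less than $1$ multiplies $u$ into $IB$.
\end{thm}

The source of these results is a single colon ideal. We take three linear forms $g_1,g_2,g_3$ on the del Pezzo surface of degree five, and ask for the least degree of an element of $(g_2,g_3):g_1$ in an integral extension. In large characteristic $p$, a dimension count produces an element of degree about $9/10$ in a purely inseparable extension. In characteristic 0, the syzygies of the $g_i$ are twisted logarithmic one-forms, and the Bogomolov--Sommese vanishing theorem excludes every degree less than $1$ in every finite extension. We then extract roots of parameters and use Gorenstein duality to turn the gap between $9/10$ and $1$ into a statement about ideal membership.

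The inequality behind the dimension count is $c_1^2>2c_2$ for the logarithmic cotangent bundle of the complete quadrilateral, one of the line arrangements studied by Hirzebruch \cite{Hir83}. Anghel \cite{Ang26} recently used Hirzebruch's surfaces, together with Bogomolov's inequality for semistable bundles, to obstruct graded maximal Cohen--Macaulay modules in characteristic 0. The failure of Bogomolov's vanishing theorem on inseparable covers was exploited by Koll\'ar \cite{Kol95}. The construction in Theorem \ref{intro-bcm} is a sheaf-theoretic variant of Hochster's method of modifications \cite{Hoc75,Hoc94}.

We collect preliminaries in Section \ref{sn-pre} and construct $R$, $I$ and $u$ in Section \ref{sn-example}. Section \ref{sn-p} proves the membership in characteristic $p$. In Section \ref{sn-zero} we bound the multipliers in characteristic 0, first for graded extensions and then for arbitrary ones, and deduce Theorem \ref{intro-all}. Big Cohen--Macaulay algebras are treated in Section \ref{sn-bcm}.

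\section{Preliminaries}\label{sn-pre}

\subsection{Tight closure in equal characteristic 0}
Let $R$ be a finitely generated $\QQ$-algebra, $I\subseteq R$ an ideal and $u\in R$. These data descend to $\ZZ[1/M]$ for some integer $M$, so they can be reduced modulo almost every prime $p$. By definition, $u\in I^{\eq}$ if the reduction of $u$ is in the tight closure of the reduction of $I$ for all but finitely many $p$. The definition extends to noetherian $\QQ$-algebras by means of affine progenitors; see \cite{HH99} or \cite[Section 5]{Jia21}. We need only the following immediate consequence of it.

\begin{fact}\label{fact-tc}
Suppose that $u^p\in I^{[p]}$ modulo $p$ for all but finitely many $p$. Then for every homomorphism from $R$ to a noetherian ring $T$, the image of $u$ lies in $(IT)^{\eq}$. Hence it lies in the $K$-tight closure of $IT$ for every field $K\subseteq T$.
\end{fact}

\subsection{Absolute integral closures}
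Every homomorphism of domains $T_1\to T_2$ extends to a homomorphism $T_1^+\to T_2^+$. The following lemma replaces a multiplier in $T^+$ by an element of $T$. It is what allows us to treat all valuations at once.

\begin{lem}\label{lem-conj}
Let $T$ be a complete local normal domain with a centered valuation $v$ on $T^+$. Let $I\subseteq T$ be an ideal, let $u\in T$, and put $J=(IT^+:_{T^+}u)$. For every nonzero $c\in J$ there are an integer $i\geqslant1$ and a nonzero $e\in J^i\cap T$ with $v(e)\leqslant i\,v(c)$.
\end{lem}
\begin{proof}
Let $c^n+e_1c^{n-1}+\dots+e_n=0$ be the minimal equation of $c$. Since $T$ is normal, each $e_i$ is in $T$. The ideal $J$ is stable under $T$-automorphisms of $T^+$, so it contains all conjugates of $c$, and hence $e_i\in J^i$. The equation gives $n\,v(c)\geqslant v(e_i)+(n-i)v(c)$ for some $i$ with $e_i\neq0$. Take $e=e_i$.
\end{proof}

We use the existence of big Cohen--Macaulay algebras in the following form.

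\begin{thm}[{\cite[(6.7) and Theorem 8.1]{HH92}}]\label{thm-HH}
Let $A$ be a complete regular local ring containing a field, and let $T$ be a module-finite extension domain of $A$. Then there is a $T$-algebra that is faithfully flat over $A$.
\end{thm}

\subsection{Graded extensions}\label{ssn-graded}
Let $K$ be an algebraically closed field, and let $R$ be an $\NN$-graded domain that is module-finite over a polynomial subring $K[x,y,z]$, with $x,y,z$ of degree $1$. Let $U$ be the complement of the vertex in the spectrum of $R$.

We call a module-finite graded extension domain $G$ of $R$ \emph{polarized} if it is normal and, for some integer $b\geqslant1$, it is graded by $\frac1b\ZZ$ and contains homogeneous $b$th roots of $x$, $y$ and $z$. In this case $Y=\Proj G$ is a normal projective surface. The three roots have no common zero on $Y$, so $H=\cO_Y(1/b)$ is an ample line bundle. Moreover,
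\begin{equation}\label{eq-cone}
H^0(U,\widetilde G)=G\qquad\text{and}\qquad H^i(U,\widetilde G)_{j/b}=H^i(Y,H^j)\quad\text{for all }i,j .
\end{equation}

Every $\QQ$-graded domain $G$ that is an integral graded extension of $R$ embeds in a directed union of polarized extensions. Indeed, we can adjoin a homogeneous $b$th root of a homogeneous element $h$ by killing a minimal prime of $G[w]/(w^b-h)$, because such a prime is homogeneous and meets $G$ in zero. We adjoin compatible systems of roots of $x,y,z$ in this way and then normalize.

\subsection{Vanishing theorems}
Both statements below are over an algebraically closed field of characteristic $0$.

\begin{thm}[Bogomolov--Sommese, {\cite[Corollary 6.9]{EV92}}]\label{thm-BS}
Let $Y$ be a smooth projective surface, $D$ a reduced simple normal crossing divisor and $H$ a big line bundle on $Y$. Then $H^0(Y,\Omega^1_Y(\log D)\otimes H^{-1})=0$.
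\end{thm}

\begin{thm}[Mumford, \cite{Mum67}]\label{thm-Mum}
Let $Y$ be a normal projective surface and $H$ an ample line bundle on $Y$. Then $H^1(Y,H^{-1})=0$.
\end{thm}

\section{A Logarithmic Jacobian Ideal}\label{sn-example}

\subsection{Three linear forms on the quintic del Pezzo surface}
Let $X$ be the blowup of $\PP^2_{\QQ}$ at the points
\[
(0:0:1),\qquad(1:1:1),\qquad(1:0:0),\qquad(0:1:0),
\]
with exceptional curves $E_1,\dots,E_4$ in this order. We use affine coordinates $(s:t:1)$. Put
\[
L=\omega_X^{-1},\qquad S=\bigoplus_{j\geqslant0}H^0(X,L^j).
\]
The following facts are classical \cite[Chapter 8]{Dol12}. The line bundle $L$ is very ample, $L^2=5$, and $S_1$ is the space of cubics through the four points. The ring $S$ is a standard graded Gorenstein normal domain with
\begin{equation}\label{eq-hilb}
\dim S_j=\tfrac52j(j+1)+1 .
\end{equation}
In particular, $S$ is free over the polynomial ring on any linear system of parameters, with a basis in degrees $0,1,1,1,2$.

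Consider the following elements of $S_1$:
\begin{equation}\label{eq-g}
g_1=(s-1)\,t\,(s-t),\qquad g_2=s\,t\,(1+t-2s),\qquad g_3=(s-1)(t-1)(2t-s).
\end{equation}
Note that $g_2=-s\,\partial g_1/\partial s$ and $g_3=-(t-1)\,\partial g_1/\partial t$.

\begin{lem}\label{lem-points}
The scheme $g_2=g_3=0$ in $X$ consists of five reduced points, and $g_1$ vanishes at exactly three of them.
\end{lem}
\begin{proof}
The cubic $g_2$ has a double point at $(0,0)$, the cubic $g_3$ has one at $(1,1)$, and $g_1$ has one at both. All the other multiplicities at the four blown-up points are $1$. So the divisors of $g_1,g_2,g_3$ on $X$ consist of the strict transforms of the lines in \eqref{eq-g}, together with $E_1+E_2$, $E_1$ and $E_2$ respectively. The divisors of $g_2$ and $g_3$ have no common component, and both contain the five points
\[
(0,1),\qquad(\tfrac23,\tfrac13),\qquad(1,0),\qquad E_1\cap\{s=2t\},\qquad E_2\cap\{2s=t+1\}.
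\]
Since $L^2=5$, these are all the intersection points and each is reduced. The form $g_1$ vanishes at the last three and not at the first two.
\end{proof}

Let $D\subseteq X$ be the union of the four exceptional curves and the strict transforms of the six lines joining pairs of blown-up points. These lines are $s=0$, $s=1$, $t=0$, $t=1$, $s=t$ and the line at infinity. The divisor $D$ has simple normal crossings. Put $\cE=\Omega^1_X(\log D)$.

\begin{lem}\label{lem-syz}
Outside the three common zeros of $g_1,g_2,g_3$ there is an exact sequence of vector bundles
\[
0\longrightarrow\cE\otimes L^{-1}\longrightarrow\cO_X^{3}\xrightarrow{\ (g_1,g_2,g_3)\ }L\longrightarrow0 .
\]
\end{lem}
\begin{proof}
Let
\[
\eta=\frac{ds\wedge dt}{s(s-1)t(t-1)(s-t)}.
\]
For a general cubic $g$ through the four points, the form $g\eta$ has simple poles along the six lines. Three of these lines pass through each blown-up point, so $g\eta$ has order $1+1-3=-1$ along each $E_i$. Hence $g\mapsto g\eta$ defines an isomorphism $L\cong\omega_X(D)=\det\cE$. It follows that $\cE^\vee\cong\cE\otimes L^{-1}$.

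The functions $g_1$, $s$ and $t-1$ are units on $X\setminus D$. So
\[
\omega_1=\dlog g_1,\qquad\omega_2=\dlog s,\qquad\omega_3=\dlog(t-1)
\]
are global sections of $\cE$. Direct computation gives
\[
\omega_2\wedge\omega_3=g_1\eta,\qquad\omega_3\wedge\omega_1=g_2\eta,\qquad\omega_1\wedge\omega_2=g_3\eta,\qquad g_1\omega_1+g_2\omega_2+g_3\omega_3=0 .
\]
By the last identity, the map $(\omega_1,\omega_2,\omega_3)\colon\cE^\vee\to\cO_X^3$ lands in the kernel of $(g_1,g_2,g_3)$. At a point where some $g_i$ does not vanish, two of the $\omega_i$ form a basis of $\cE$. There the map is the inclusion of a rank two subbundle, which must be the whole kernel.
\end{proof}

\subsection{The ring, the ideal and the element}
By Bertini's theorem we can choose $\ell_1,\ell_2,\ell_3\in S_1$ with two properties:
\begin{itemize}
\item the curves $\ell_i=0$ are smooth and their union has simple normal crossings;
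\item the finite map $\varphi=(\ell_1:\ell_2:\ell_3)\colon X\to\PP^2$ is \'etale over $(1:1:1)$.
\end{itemize}

\begin{defn}\label{defn-example}
Let $N=160$ and
\[
R=S[x,y,z]/(x^N-\ell_1,\ y^N-\ell_2,\ z^N-\ell_3).
\]
We grade $R$ so that $x,y,z$ have degree $1$ and $S_j\subseteq R_{Nj}$, and we write $\mm=R_{>0}$. Put
\[
\xi=(x-z)^6(y-z)^6z^{147},\qquad u=g_1\xi,\qquad
I=\bigl(g_1(x-z)^7,\ g_1(y-z)^7,\ g_2,\ g_3\bigr)+R_{\geqslant2N}.
\]
\end{defn}

Thus the $g_i$ have degree $N$ in $R$, the element $\xi$ has degree $N-1$, and $u$ has degree $2N-1$. The summand $R_{\geqslant2N}$ serves only to make $I$ primary to $\mm$. For a field $K$ of characteristic $0$ we write $R_K=K\otimes_\QQ R$.

\begin{lem}\label{lem-ring}
The ring $R$ is free over $\QQ[x,y,z]$ with a basis in degrees $0,N,N,N,2N$. For every field $K$ of characteristic $0$, the ring $R_K$ is a three-dimensional Gorenstein normal domain with an isolated singularity.
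\end{lem}
\begin{proof}
The first statement holds because $R=S\otimes_{\QQ[\ell_1,\ell_2,\ell_3]}\QQ[x,y,z]$. The ring $R_K$ is a quotient of $S_K[x,y,z]$ by a regular sequence, so it is Gorenstein. Away from the vertex, the spectrum of $S_K$ is smooth and the $\ell_i$ define a simple normal crossing divisor. So the spectrum of $R_K$ is smooth away from the vertex, and $R_K$ is normal by Serre's criterion. A normal $\NN$-graded ring whose degree zero part is a field is a domain.
\end{proof}

\section{Multipliers in Characteristic \texorpdfstring{$p$}{p}}\label{sn-p}
Our goal in this section is the first half of Theorem \ref{intro-example}.

\begin{thm}\label{thm-p}
For all but finitely many primes $p$, we have $u^p\in I^{[p]}$ in the reduction of $R$ modulo $p$.
\end{thm}

By faithful flatness we may work over an algebraic closure $k$ of $\mathbb F_p$. We write $X_k$, $S_k$ and $R_k$ for the reductions. After discarding finitely many primes, we may assume the following. The surface $X_k=\Proj S_k$ is smooth and connected, and $S_k$ is a standard graded Cohen--Macaulay ring satisfying \eqref{eq-hilb}. Lemma \ref{lem-points} and the first statement of Lemma \ref{lem-ring} hold over $k$. The map $\varphi$ is \'etale over $(1:1:1)$, and $p\geqslant478$. Put
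\[
j=\lceil9p/10\rceil .
\]

\begin{lem}\label{lem-f}
There is a nonzero $f\in(S_k)_j$ with $fg_1^p\in(g_2^p,g_3^p)S_k$. It vanishes to order at most $5p$ at each point of $X_k$.
\end{lem}
\begin{proof}
Let $P_1$ and $P_2$ be the two points in Lemma \ref{lem-points} at which $g_1$ does not vanish. At each of them $g_2,g_3$ are regular parameters, so membership in the local ideal $(g_2^p,g_3^p)$ imposes $p^2$ linear conditions. By \eqref{eq-hilb},
\[
\dim(S_k)_j>\frac52\cdot\frac{81}{100}\,p^2>2p^2 .
\]
So some nonzero $f\in(S_k)_j$ lies in $(g_2^p,g_3^p)$ locally at both $P_1$ and $P_2$. At every other point of $X_k$ we have $g_1\in(g_2,g_3)$ locally, and hence $g_1^p\in(g_2^p,g_3^p)$ locally. Therefore $fg_1^p$ is in the saturation of $(g_2^p,g_3^p)S_k$. This ideal is saturated, because the quotient by it is Cohen--Macaulay of dimension one.

For the last statement, choose a hyperplane section through the given point that has no component in common with the divisor of $f$. Intersecting the two curves bounds the order of vanishing by $jL^2=5j\leqslant5p$.
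\end{proof}

We have no control over $f$ beyond this bound. The next lemma shows that none is needed.

\begin{lem}\label{lem-socle}
If $f\in k[[\alpha,\beta]]$ has order at most $5p$, then $(\alpha\beta)^{6p}\in(f,\alpha^{7p},\beta^{7p})$.
\end{lem}
\begin{proof}
If $hf\in(\alpha^{7p},\beta^{7p})$, then $h$ has order at least $2p$, so $h\in(\alpha^p,\beta^p)$. Hence, in the ring $k[[\alpha,\beta]]/(\alpha^{7p},\beta^{7p})$, the annihilator of $f$ kills $(\alpha\beta)^{6p}$. This ring is artinian and Gorenstein, so the ideal $(f)$ equals its double annihilator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-p}]
Let
\[
\Lambda=R_k/\bigl((x-z)^{7p},(y-z)^{7p}\bigr),\qquad\Lambda^\circ=\Lambda[1/z]_0 .
\]
By Lemma \ref{lem-ring}, $\Lambda$ is free over $k[z]$ with a homogeneous basis in degrees at most $2(7p-1)+2N=14p+318$. So the map
\begin{equation}\label{eq-dehom}
\Lambda_n\longrightarrow\Lambda^\circ,\qquad h\longmapsto h/z^n,
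\end{equation}
is injective for all $n$ and is bijective for $n\geqslant14p+318$.

Put $\alpha=x/z-1$ and $\beta=y/z-1$. The scheme $X'=\Proj R_k$ is the fiber product of $\varphi\colon X_k\to\PP^2$ with the $N$th power map of $\PP^2$, and $\Lambda^\circ$ is the coordinate ring of its subscheme $\alpha^{7p}=\beta^{7p}=0$. Both maps to $\PP^2$ are \'etale over $(1:1:1)$. So at each of the five points $\alpha=\beta=0$ of $X'$, the completed local ring is $k[[\alpha,\beta]]$ and the projection to $X_k$ is \'etale. Thus $\Lambda^\circ$ is a product of five copies of $k[[\alpha,\beta]]/(\alpha^{7p},\beta^{7p})$.

Let $f$ be as in Lemma \ref{lem-f}. The function $f/z^{Nj}=f/\ell_3^j$ has order at most $5p$ at each of the five points. By Lemma \ref{lem-socle} there is $h^\circ\in\Lambda^\circ$ with
\[
h^\circ\cdot\frac{f}{z^{Nj}}=(\alpha\beta)^{6p}=\frac{\xi^p}{z^{159p}} .
\]
Let $n=159p-160j$. Since $j<9p/10+1$ and $p\geqslant478$, we have $n>15p-160\geqslant14p+318$. So $h^\circ=h/z^n$ for some $h\in\Lambda_n$. The injectivity of \eqref{eq-dehom} in degree $159p$ now gives $hf=\xi^p$ in $\Lambda$. In other words,
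\[
\xi^p\in\bigl(f,\ (x-z)^{7p},\ (y-z)^{7p}\bigr)R_k .
\]
Multiplying by $g_1^p$ and using $fg_1^p\in(g_2^p,g_3^p)$, we obtain $u^p\in I^{[p]}$.
\end{proof}

\section{Multipliers in Characteristic 0}\label{sn-zero}
We now prove the second half of Theorem \ref{intro-example}. It is the case $K=\QQ$ and $r=0$ of the following statement.

\begin{thm}\label{thm-zero}
Let $K$ be a field of characteristic $0$, let $\hR_K$ be the completion of $R_K$ at its homogeneous maximal ideal, and let $P=\hR_K[[w_1,\dots,w_r]]$, with maximal ideal $\mm_P$. Let $v$ be a centered valuation on $P^+$. If $c\in P^+$ and $cu\in IP^+$, then $v(c)\geqslant v(\mm_P)/1600$.
\end{thm}

In Propositions \ref{prop-graded} and \ref{prop-power} and in Lemma \ref{lem-local}, the field $K$ is algebraically closed of characteristic $0$. All degrees refer to the grading of $R$.

\subsection{The graded case}
The element $f^{1/p}$ from Lemma \ref{lem-f} is the first entry of a syzygy of $g_1,g_2,g_3$ whose entries have degree about $9N/10$. In characteristic $0$ no such syzygy exists.

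\begin{prop}\label{prop-graded}
Let $G$ be a $\QQ$-graded domain that is an integral graded extension of $R_K$. Suppose that $a_1,a_2,a_3\in G$ are homogeneous of degree $\lambda<N$ and that $a_1g_1+a_2g_2+a_3g_3=0$. Then $a_1=a_2=a_3=0$.
\end{prop}
\begin{proof}
By Section \ref{ssn-graded} we may assume that $G$ is polarized, with $Y$, $H$ and $b$ as there. The inclusion $S_K\subseteq G$ gives a finite surjective map $\pi\colon Y\to X_K$ with $\pi^*L=H^{bN}$. The $a_i$ are sections of $H^{b\lambda}$. Suppose that they are not all zero. By Lemma \ref{lem-syz}, they define a nonzero section of
\[
\pi^*(\cE\otimes L^{-1})\otimes H^{b\lambda}=\pi^*\cE\otimes H^{-b(N-\lambda)}
\]
outside a finite subset of $Y$. The section extends to $Y$ because $Y$ is normal.

Choose a projective resolution $\rho\colon Y'\to Y$ such that the reduced preimage $D'$ of $D$ has simple normal crossings. Since the characteristic is $0$, the map $\pi\rho$ is generically \'etale. So the pullback of forms
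\[
\rho^*\pi^*\cE\longrightarrow\Omega^1_{Y'}(\log D')
\]
is injective. We obtain a nonzero section of $\Omega^1_{Y'}(\log D')\otimes\rho^*H^{-b(N-\lambda)}$. As $\rho^*H$ is big and $\lambda<N$, this contradicts Theorem \ref{thm-BS}.
\end{proof}

\subsection{The complete local case}
The ring $\hR_K=\prod_n(R_K)_n$ is a normal domain, since $R_K$ is normal and excellent. For a nonzero $e\in\hR_K$, let $o(e)$ be the degree of its initial form. Then $o$ is a valuation, and the elements with $o\geqslant n$ form the ideal $R_{\geqslant n}\hR_K$.

\begin{lem}\label{lem-local}
Suppose that $a_1,a_2,a_3\in\hR_K^+$ satisfy
\[
a_1g_1+a_2g_2+a_3g_3\in R_{\geqslant2N}\hR_K^+ .
\]
Then $a_1$ satisfies an equation $a_1^n+e_1a_1^{n-1}+\dots+e_n=0$ with $e_m\in R_{\geqslant mN}\hR_K$ for all $m$.
\end{lem}
\begin{proof}
We may assume that $a_1\neq0$. Extend $o$ to a $\QQ$-valued valuation $\nu$ on $\hR_K^+$; it is nonnegative there. Let $\lambda$ be the least value of $\nu$ on the conjugates of $a_1,a_2,a_3$ over $\hR_K$. The coefficients of the minimal equation of each $a_i$ are in $\hR_K$, and the $m$th one has value at least $m\lambda$. So it suffices to show that $\lambda\geqslant N$.

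Suppose that $\lambda<N$. The hypothesis is preserved by $\hR_K$-automorphisms of $\hR_K^+$, so we may assume that $\nu(a_i)=\lambda$ for some $i$. The associated graded ring
\[
\gr_\nu\hR_K^+=\bigoplus_{\mu\in\QQ}\{\nu\geqslant\mu\}/\{\nu>\mu\}
\]
is a domain containing $R_K$. Let $\bar a_i$ be the class of $a_i$ in its component of degree $\lambda$. These three classes are not all zero. If the minimal equation of $a_i$ has degree $n$, then reading it in degree $n\lambda$ shows that $\bar a_i$ is integral over $R_K$. Reading the hypothesis in degree $\lambda+N<2N$ gives $\sum_i\bar a_ig_i=0$. This contradicts Proposition \ref{prop-graded} for $G=R_K[\bar a_1,\bar a_2,\bar a_3]$.
\end{proof}

\begin{prop}\label{prop-power}
Let $J=(I\hR_K^+:_{\hR_K^+}u)$. For every $i\geqslant1$ and every nonzero $e\in J^i\cap\hR_K$, we have $o(e)\geqslant i/10$.
\end{prop}
\begin{proof}
Let $A=K[[x,y,z]]$ and $C=K[[\alpha,\beta,z]]$, and let $\mfn$ be the maximal ideal of $C$. Embed $A$ in $C$ by
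\[
x\mapsto(1+\alpha)z,\qquad y\mapsto(1+\beta)z,\qquad z\mapsto z,
\]
and extend this map to an embedding of $\hR_K^+=A^+$ in $C^+$. A form $h\in(R_K)_n$ satisfies a homogeneous monic equation over $K[x,y,z]$, so $h/z^n$ is integral over $C$. Therefore
\begin{equation}\label{eq-div}
R_{\geqslant n}\hR_K\subseteq z^nC^+\qquad\text{for all }n .
\end{equation}

Let $c\in J$. By the definitions of $I$ and $u$, there are $b_1,b_2,a_2,a_3\in\hR_K^+$ such that
\[
a_1=c\xi-b_1(x-z)^7-b_2(y-z)^7
\]
satisfies $a_1g_1+a_2g_2+a_3g_3\in R_{\geqslant2N}\hR_K^+$. By Lemma \ref{lem-local} and \eqref{eq-div}, the element $a_1/z^N$ is integral over $C^+$. So $a_1\in z^NC^+$. Since $\xi=\alpha^6\beta^6z^{159}$ in $C$, we conclude that
\begin{equation}\label{eq-socle}
c\,\alpha^6\beta^6z^{159}\in(\alpha^7,\beta^7,z^{160})C^+\qquad\text{for every }c\in J .
\end{equation}

Now let $e_0\in A$ be the norm of $e$, that is, the determinant of multiplication by $e$ on the free $A$-module $\hR_K$ of rank five. Since $R_K$ is a domain, the initial form of $e_0$ is the norm of the initial form of $e$. So $e_0\neq0$ and $o(e_0)=5\,o(e)$. By the Cayley--Hamilton theorem $e_0$ is a multiple of $e$, so $e_0\in J^i$.

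Write $e_0$ as a finite sum of products of $i$ elements of $J$. Choose a module-finite extension $T\subseteq C^+$ of $C$ that contains these elements and in which \eqref{eq-socle} holds for each of them. By Theorem \ref{thm-HH} there is a $T$-algebra $B$ that is faithfully flat over $C$. Flatness gives
\[
(\alpha^7,\beta^7,z^{160})B:_B\alpha^6\beta^6z^{159}=\mfn B .
\]
So each of the chosen elements of $J$ maps into $\mfn B$, and
\[
e_0\in\mfn^iB\cap C=\mfn^i .
\]

Finally, let $F(x,y,z)$ be the initial form of $e_0$, of degree $n=5\,o(e)$. In the expansion of $e_0\in C$ in powers of $z$, the coefficient of $z^n$ is $F(1+\alpha,1+\beta,1)$. This is a nonzero polynomial of degree at most $n$. Hence $e_0\notin\mfn^{2n+1}$, and so $i\leqslant2n=10\,o(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-zero}]
We may assume that $c\neq0$. The ring $P$ is a complete local normal domain. Let $J_P=(IP^+:_{P^+}u)$. By Lemma \ref{lem-conj} there are $i\geqslant1$ and a nonzero $e\in J_P^i\cap P$ with $v(e)\leqslant i\,v(c)$.

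Give each $w_m$ degree $1$, so that $P$ is the completion of the graded domain $R_K[w_1,\dots,w_r]$. Let $n$ be the degree of the initial form of $e$. Since $\QQ$ is infinite, there are $\gamma_1,\dots,\gamma_r\in\QQ$ such that this initial form remains nonzero under the substitution $w_m\mapsto\gamma_mz$. Let $\overline K$ be an algebraic closure of $K$. The substitution defines an $R$-algebra map $P\to\hR_{\overline K}$, which we extend to the absolute integral closures. The extension sends $J_P$ into the ideal $J$ of Proposition \ref{prop-power}, formed over $\overline K$. The image $e'$ of $e$ is thus a nonzero element of $J^i\cap\hR_{\overline K}$ with $o(e')=n$. Hence $n\geqslant i/10$.

The algebra $R_K[w_1,\dots,w_r]$ is generated in degrees at most $N=160$, so $e\in\mm_P^{\lceil n/160\rceil}$. It follows that
\[
v(c)\geqslant\frac{v(e)}{i}\geqslant\frac{n}{160\,i}\,v(\mm_P)\geqslant\frac{v(\mm_P)}{1600}.\qedhere
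\]
\end{proof}

\subsection{Arbitrary complete local domains}
\begin{thm}\label{thm-all}
Let $T$ be a complete local domain of equal characteristic $0$ and dimension $d\geqslant3$. There are a module-finite extension domain $T'$ of $T$, an ideal $\mathfrak a\subseteq T'$ and an element of $\mathfrak a^{\eq}$ that is not in $\mathfrak a^\dagger$ for any centered valuation.
\end{thm}
\begin{proof}
Choose a coefficient field $K$ and a system of parameters $x,y,z,w_1,\dots,w_{d-3}$ of $T$. Both $T$ and $P=\hR_K[[w_1,\dots,w_{d-3}]]$ are module-finite extension domains of $K[[x,y,z,w_1,\dots,w_{d-3}]]$. So we may identify $P^+$ with $T^+$. Let $T'\subseteq T^+$ be the subring generated by $T$ and $P$. It is module-finite over each of them. Put $\mathfrak a=IT'$.

By Theorem \ref{thm-p} and Fact \ref{fact-tc}, we have $u\in\mathfrak a^{\eq}$. A valuation that is centered for $T'$ is also centered for $P$, so $u\notin\mathfrak a^\dagger$ by Theorem \ref{thm-zero}.
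\end{proof}

\section{Big Cohen--Macaulay Algebras}\label{sn-bcm}
By \cite[Theorem 11.4]{Hoc94}, a tight closure relation in equal characteristic 0 becomes an ideal membership in some big Cohen--Macaulay algebra. Modulo a large prime, Theorem \ref{thm-p} shows that our relation becomes a membership in \emph{every} algebra over the graded absolute integral closure. We show that this last statement fails in characteristic $0$, even for big Cohen--Macaulay algebras and even up to small multipliers.

\begin{thm}\label{thm-bcm}
Let $K$ be an algebraically closed field of characteristic $0$, and let $G$ be a $\QQ$-graded domain that is an integral graded extension of $R_K$. Then $G$ is a graded subring of a $\QQ_{\geqslant0}$-graded ring $B$ such that:
\begin{enumerate}
\item every homogeneous system of parameters of $R_K$ is a regular sequence on $B$;
\item if $c\in B$ is homogeneous of degree less than $1$ and $cu\in IB$, then $c=0$.
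\end{enumerate}
\end{thm}

The bound in (2) is sharp, since $(x-z)u\in I$.

Let $U$ be the complement of the vertex in the spectrum of $R_K$. It is covered by the open sets $U_1,U_2,U_3$ on which $x,y,z$ respectively are invertible. We consider $\QQ$-graded quasi-coherent sheaves on $U$, given by graded modules on the $U_i$ with homogeneous gluing maps of degree zero. Call such a sheaf $\cM$ \emph{admissible} if it satisfies two conditions:
\begin{itemize}
\item[(A1)] $H^0(U,\cM)$ and $H^1(U,\cM)$ vanish in negative degrees.
\item[(A2)] If $a_1,a_2,a_3\in H^0(U,\cM)_\lambda$ with $\lambda<N$, and $\sum_ig_ia_i=0$, then $a_1=a_2=a_3=0$.
\end{itemize}
Admissibility is preserved by the shifts $\cM\mapsto\cM(-\mu)$ with $\mu\geqslant0$. It is preserved by directed unions, because cohomology on $U$ commutes with them. It is also preserved by extensions: for (A1) use the long exact sequence, and for (A2) use the left exactness of $H^0$.

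\begin{lem}\label{lem-kill}
Every admissible sheaf $\cB$ of graded $\cO_U$-algebras embeds in an admissible sheaf $\cB'$ of graded $\cO_U$-algebras with $H^1(U,\cB')=0$.
\end{lem}
\begin{proof}
Consider a nonzero homogeneous class in $H^1(U,\cB)$, represented by a \v Cech cocycle $(\theta_{ij})$ of degree $\mu$. By (A1), $\mu\geqslant0$. Glue the polynomial algebras $\cB|_{U_i}[\tau_i]$, where $\deg\tau_i=\mu$, by the rule $\tau_i-\tau_j=\theta_{ij}$. The result is a sheaf of graded algebras that contains $\cB$ and in which the class vanishes. Its filtration by degree in $\tau_i$ is independent of $i$ and has successive quotients $\cB(-n\mu)$ for $n\geqslant0$. So it is admissible.

Well-order the homogeneous classes in $H^1(U,\cB)$ and kill their images one at a time, taking unions at limit ordinals. This gives an admissible algebra $\cB_1\supseteq\cB$ such that $H^1(U,\cB)\to H^1(U,\cB_1)$ is zero. Repeat the process to get $\cB\subseteq\cB_1\subseteq\cB_2\subseteq\cdots$, and let $\cB'$ be the union.
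\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bcm}]
After enlarging $G$, we may assume that it is a directed union of polarized extensions. The sheaf of a polarized extension satisfies (A1) by \eqref{eq-cone} and Theorem \ref{thm-Mum}, and it satisfies (A2) by Proposition \ref{prop-graded}. So $\widetilde G|_U$ is admissible. Let $\cB'$ be the algebra obtained from it by Lemma \ref{lem-kill}, and put $B=H^0(U,\cB')$. Then $B$ contains $G$ and vanishes in negative degrees.

Since $\widetilde B|_U=\cB'$, we have $H^0_\mm(B)=H^1_\mm(B)=0$ and $H^2_\mm(B)=H^1(U,\cB')=0$. So the higher Koszul homology of $B$ with respect to any homogeneous system of parameters vanishes. The grading of $B$ is bounded below, so the graded Nakayama lemma shows that $B$ is a nonzero free module over the polynomial ring on these parameters. This proves (1).

Let $c\in B_\lambda$ with $\lambda<1$, and suppose that $cu\in IB$. The degree of $cu$ is $2N-1+\lambda<2N$, so the summand $R_{\geqslant2N}B$ does not contribute. Hence there are homogeneous $b_1,b_2,a_2,a_3\in B$ with
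\[
\bigl(c\xi-b_1(x-z)^7-b_2(y-z)^7\bigr)g_1+a_2g_2+a_3g_3=0,
\]
where the coefficients of the $g_i$ have degree $N-1+\lambda<N$. By (A2), $c\xi\in((x-z)^7,(y-z)^7)B$. Since $B$ is flat over $K[x,y,z]$, it follows that $c\in(x-z,y-z)B$. This ideal vanishes in degrees less than $1$, so $c=0$.
\end{proof}

\end{document}
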